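\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
\newcommand{\viii}{\textup{\textsf{(iii)}}\ }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
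\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}
\title{On Jacobson's Conjecture for Localized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove {\it Jacobson's conjecture} for all Ore localizations of all
quotients of enveloping algebras of finite-dimensional Lie algebras: the
powers of the Jacobson radical have zero intersection, in the ring and in
every finitely generated module. In characteristic zero, earlier results
covered solvable Lie algebras. For general noetherian rings, a counterexample
has recently been announced. The proof, which applies also to Lie algebroids,
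rests on two theorems. The first is a criterion for the conjecture that does
not require the second layer condition. The second says that a prime quotient
of an enveloping algebra has a {\it least} nonzero ideal, up to multiplication
by Artin--Rees ideals. We give applications to classical localization and to
rational Cherednik algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
\subsection{}
Let $R$ be a ring which is left and right noetherian, and let $J$ be its
Jacobson radical. If $R$ is commutative, Krull's intersection theorem says that
\begin{equation}\label{jac}
\bigcap\nolimits_{n\geq 1}J^n=0 .
\end{equation}
Thus $R$ imbeds in its $J$-adic completion, and this is the starting point of
most uses of completion in local algebra. The assertion that \eqref{jac} holds
without commutativity is known as {\it Jacobson's conjecture}. It goes back to
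\cite{Ja}, and took its two-sided form after Herstein \cite{He} found a
counterexample among one-sided noetherian rings.

The conjecture was proved for fully bounded rings by Cauchon \cite{Ca} and
Jategaonkar \cite{Jt1}, and for rings of Krull dimension one by Lenagan
\cite{Le}. Jategaonkar then proved it for rings satisfying the {\it second
layer condition}, see \cite{Jt2}, \cite{Jt3}, \cite[Ch.~14]{GW}. His theorem
applies to the enveloping algebra $\UU\fg$ of a complex {\it solvable} Lie
algebra, to its quotients, and to their localizations. It does not apply to
general Lie algebras, since the second layer condition fails already for
$\UU\mathfrak{sl}_2$. Very recently, a counterexample to the general
conjecture has been announced \cite{CE}. One is thus left with the question of
which of the basic classes of noetherian rings satisfy it.

In this paper we settle the question for the rings obtained from enveloping
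algebras by passing to quotients and Ore localizations. We show that
\eqref{jac} holds for all of them, with no restriction on the
finite-dimensional Lie algebra, on the ideal, or on the Ore set. The same is
true for enveloping algebras of Lie algebroids in characteristic zero.

Two results enter the proof. The first is a criterion for \eqref{jac} in terms
of the radicals of the prime quotients of $R$. The second describes the
two-sided ideals of a prime quotient of $\UU\fg$. For solvable $\fg$, every
nonzero ideal in such a quotient contains a nonzero ideal with the Artin--Rees
property. For general $\fg$ this is false, but we show that the failure is
accounted for by a single ideal. The essential input here is that a central
reduction of the enveloping algebra of a semisimple Lie algebra has {\it finite
length as a bimodule}, see \cite{Jo}, \cite{BG}, \cite{Gi}.

\subsection{}
The radical of a quotient of $\UU\fg$ over a field is nilpotent, so the
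question only arises after localization. The class of rings obtained in this
way is wider than it may seem. Let $B$ be a Harish-Chandra bimodule over
$\UU\fg$, generated by a finite-dimensional $\ad\fg$-stable subspace $V$. The
triangular ring
$\left(\begin{smallmatrix}\UU\fg&B\\0&\UU\fg\end{smallmatrix}\right)$
is generated by a finite-dimensional Lie algebra, spanned by the diagonal copy
of $\fg$, by the matrix unit $e_{11}$, and by $Ve_{12}$. Hence it is again a
quotient of an enveloping algebra. Rings of this shape produce one-sided
counterexamples.

\begin{example}
Take $\fg=\CC x$ and $B=\UU\fg=\CC[x]$. Let $S$ be the set of matrices
$\mathrm{diag}(s,t)$ with $s(0)\neq0$ and $t\neq 0$. This is a {\it right} Ore
set, and the right ring of fractions is a version of Herstein's ring,
\[
R=\begin{pmatrix}\CC[x]_{(x)}&\CC(x)\\0&\CC(x)\end{pmatrix},
\qquad\text{for which}\qquad
\bigcap\nolimits_n J^n=\begin{pmatrix}0&\CC(x)\\0&0\end{pmatrix}.
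\]
So our theorem would be false for one-sided Ore sets, even for a
three-dimensional solvable Lie algebra.
\end{example}

Ginzburg \cite{Gi} extended the finite length property to algebras with a
triangular structure. In \S6 we use his theorem to prove Jacobson's conjecture
for localizations of rational Cherednik algebras over their ring of parameters.
We do not know how far one can go in this direction.

\begin{problem}
Let $A$ be a positively filtered $\CC$-algebra such that $\gr A$ is commutative
and finitely generated, but not necessarily by elements of degree $\leq1$. Does
\eqref{jac} hold for every Ore localization of $A$?
\end{problem}

\section{Main results}
\subsection{}
All rings are unital. The terms {\it ideal}, {\it noetherian ring} and {\it Ore
set} are understood in the two-sided sense, and modules are right modules unless
stated otherwise. We write $J(R)$ for the Jacobson radical of $R$. A submodule
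is {\it essential} if it has nonzero intersection with every nonzero submodule.

An ideal $\fa\subset R$ is called an {\it Artin--Rees ideal}, or {\it
AR-ideal}, if for any finitely generated module $M$ and any submodule
$L\subset M$ there exists $n\geq1$ such that
\[
M\fa^n\cap L\ \subset\ L\fa .
\]

We call a ring $A$ {\it almost commutative} if it has an exhaustive
multiplicative filtration $A_0\subset A_1\subset\ldots$, with $1\in A_0$, such
that $\gr A$ is a commutative noetherian ring generated by its components of
degrees $0$ and $1$. Then $A$ is noetherian and is generated by $A_1$, the ring
$A_0$ is commutative and noetherian, each $A_m$ is a finitely generated
$A_0$-module on either side, and $[A_i,A_j]\subset A_{i+j-1}$. Quotients of
almost commutative rings are almost commutative. Examples include enveloping
algebras of finite-dimensional Lie algebras, rings of twisted differential
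operators on smooth affine varieties, and enveloping algebras of Lie algebroids
that are finitely generated as modules over a commutative noetherian ring.

Our main result, to be proved in \S5, is the following.

\begin{theorem}[Intersection theorem]\label{main}
Let $A$ be a ring of one of the following two types:

\textup{(a)} an almost commutative ring containing $\QQ$;

\textup{(b)} a quotient of $\UU\fg$, where $\fg$ is a Lie algebra over a
commutative noetherian ring $k$, finitely generated as a $k$-module.

\noindent
Let $S\subset A$ be an Ore set, and put $R=AS^{-1}$ and $J=J(R)$. Then:

\vi Any finitely generated $R$-module that has a simple essential submodule is
annihilated by a power of $J$.

\vii We have $\bigcap_n MJ^n=0$ for any finitely generated $R$-module $M$. In
particular, $\bigcap_nJ^n=0$.

\viii If $R/J$ is artinian, then $J$ is an AR-ideal.
\end{theorem}

Both types are closed under passing to the opposite ring, so the same holds for
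left modules. Note that one cannot, in general, hope to deduce (ii) from the
Artin--Rees property of the radical: that property may fail even in a prime
noetherian ring, see \cite{BH}.

\subsection{}
The first ingredient of the proof concerns arbitrary noetherian rings. It will
be established in \S3.

\begin{theorem}\label{criterion}
Let $R$ be a noetherian ring. Assume that, for every prime ideal $P\subset R$,
the radical $J(R/P)$ either is zero or contains a nonzero AR-ideal of $R/P$.
Then statements \textup{(i)--(iii)} of Theorem \ref{main} hold for $R$.
\end{theorem}

The classical route to the second layer condition, cf. \cite[Ch.~13]{GW},
requires that {\it every} nonzero prime ideal of $R/P$ contain a nonzero
AR-ideal. Theorem \ref{criterion} imposes no condition on semiprimitive
quotients. This matters for us, since the second layer condition for
$\UU\mathfrak{sl}_2$ breaks down in primitive quotients.

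\subsection{}
To state the second ingredient, we make the following definition.

\begin{definition}
A nonzero ideal $K$ in a prime noetherian ring $A$ is called {\sl almost least}
if, for every nonzero ideal $I\subset A$, there is a nonzero AR-ideal
$\fa\subset A$ such that $\fa K\subset I$.
\end{definition}

The case $\fa=A$ is allowed. In \S4 we prove

\begin{theorem}[Least ideal theorem]\label{least}
Any prime almost commutative ring of characteristic zero has an almost least
ideal.
\end{theorem}

Two extreme cases are well known. Let $A$ be a prime quotient of $\UU\fg$, with
$\fg$ a complex Lie algebra. If $\fg$ is solvable, then every nonzero ideal
contains a nonzero semi-invariant, which generates an AR-ideal, so one may take
$K=A$. If $\fg$ is semisimple and $A$ is primitive, then $A$ has finite length
as a bimodule. Hence it has a least nonzero ideal $K$, and one may take
$\fa=A$.

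\begin{remark}
The reduction to the semisimple case in \S4 follows the method used in the
classification of primitive ideals: one localizes at commutative subalgebras
and splits off Weyl algebras, see \cite[Ch.~4 and 10]{Di}, \cite{Mo},
\cite{MR}. Working with a maximal stable commutative subring allows us to avoid
induction on the dimension.
\end{remark}

\section{Proof of Theorem \ref{criterion}}
\subsection{}
We begin with a substitute, for bimodules, for the determinant trick of
commutative algebra.

\begin{lemma}\label{det}
Let $R$ and $T$ be rings, and let $B$ be an $(R,T)$-bimodule which is
noetherian on each side and faithful as a left $R$-module. If an ideal
$\fa\subset R$ satisfies $\fa B\subset B\cdot J(T)$, then $\fa\subset J(R)$.
\end{lemma}

\begin{proof}
Let $E$ be the ring of endomorphisms of the right $T$-module $B$. Since $B$ is
faithful, $R$ is a subring of $E$. Evaluation on a finite set of generators of
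$B$ over $T$ imbeds $E$, as a left $R$-module, in a finite direct sum of copies
of $B$. So $E$ is a noetherian left $R$-module.

Let $a\in\fa$ and $u=1-a$. Then $uB+B\cdot J(T)=B$, hence $uB=B$ by the
Nakayama lemma. A surjective endomorphism of a noetherian module is bijective,
so $u$ is invertible in $E$. The chain
$R\subset Ru^{-1}\subset Ru^{-2}\subset\ldots$ of left $R$-submodules of $E$
stabilizes. Hence $u^{-n-1}=ru^{-n}$ for some $n$ and some $r\in R$, that is,
$u^{-1}=r\in R$. Thus $1-a$ is a unit of $R$ for every $a\in\fa$.
\end{proof}

We will also use the mirror image of this lemma, with left and right
interchanged.

Let $T$ be a prime noetherian ring and $\Frac T$ its Goldie quotient ring. For
a finitely generated $T$-module $B$, write $\rk B$ for the length of
$B\otimes_T\Frac T$. The rank is additive on short exact sequences. The
following fact is standard.

\begin{lemma}\label{torsion}
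Let $B$ be an $(R,T)$-bimodule, finitely generated on each side, with
$\rk B=0$. Then $B\fb=0$ for some nonzero ideal $\fb\subset T$.
\end{lemma}

\begin{proof}
Write $B=\sum_{i=1}^mRb_i$. Each $b_i$ is killed by a regular element of $T$.
By the Ore condition, they are all killed by one regular element $c$. Then
$Bc=0$, so the right annihilator of $B$ is nonzero.
\end{proof}

\subsection{}
We now prove the theorem. The idea of transporting semiprimitivity along a
noetherian bimodule, used in Case 2 below, is due to Jategaonkar, see
\cite{Jt2}, \cite[Ch.~8]{GW}.

For any ideal $I$, the image of $J(R)$ in $R/I$ lies in $J(R/I)$. Therefore (i)
follows from the claim:
\begin{equation}\label{claim}
\parbox{0.8\textwidth}{\it If a finitely generated $R$-module $M$ has a simple
essential submodule, then the ideal $J(R/\ann M)$ is nilpotent.}
\end{equation}
Suppose this is false, and choose a counterexample $M$ with $\ann M$ maximal.
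The hypothesis of the theorem passes to quotient rings, so we may replace $R$
by $R/\ann M$. Thus $M$ is faithful and $J=J(R)$ is not nilpotent. Let $L$ be
the simple essential submodule of $M$. It is also an essential submodule of any
nonzero submodule of $M$. By the choice of $M$, we get:
\begin{equation}\label{ind}
\parbox{0.8\textwidth}{\it If $M'\subset M$ is a nonzero submodule with
$\ann M'\neq0$, then $J(R/\ann M')$ is nilpotent. In particular, $M'$ is killed
by a power of $J$.}
\end{equation}

\smallskip\noindent
{\sl Case 1: $R$ is prime.} By assumption, $J$ contains a nonzero AR-ideal
$\fa$. Since $L$ is simple, $L\fa=0$. Hence $M\fa^n\cap L=0$ for some $n$. As
$L$ is essential, $M\fa^n=0$. As $M$ is faithful, $\fa^n=0$, which is
impossible in a prime ring.

\smallskip\noindent
{\sl Case 2: $R$ is not prime.} Let $P$ be maximal among the right annihilators
of nonzero ideals of $R$, and let $\mathcal Y$ be the set of nonzero ideals
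whose right annihilator is $P$. By maximality, a nonzero ideal contained in a
member of $\mathcal Y$ belongs to $\mathcal Y$. The ideal $P$ is prime. Indeed,
let $Y\in\mathcal Y$ and let $I_1,I_2$ be ideals with $I_1I_2\subset P$ and
$I_1\not\subset P$. Then $YI_1\in\mathcal Y$, hence $I_2\subset P$. Since $R$
is not prime, $P\neq0$. Put $T=R/P$.

For $Y\in\mathcal Y$, faithfulness of $M$ gives $MY\neq0$ and $\ann(MY)=P$. By
\eqref{ind}, the radical of the prime ring $T$ is nilpotent, so
\begin{equation}\label{semiprim}
J(T)=0 .
\end{equation}

Each $Y\in\mathcal Y$ is an $(R,T)$-bimodule, noetherian on each side and
faithful over $T$. Choose $Y\in\mathcal Y$ with $\rk Y$ minimal. We claim that
$JY=0$. Otherwise $JY\in\mathcal Y$, hence $\rk(Y/JY)=0$ by minimality. Lemma
\ref{torsion} gives a nonzero ideal $\fb\subset T$ with $Y\fb\subset JY$. The
mirror image of Lemma \ref{det} now yields $\fb\subset J(T)$, contradicting
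\eqref{semiprim}.

Thus $JY=0$, so the nonzero submodule $MJ$ is killed by the nonzero ideal $Y$.
By \eqref{ind} we have $MJ\cdot J^n=0$ for some $n$. Since $M$ is faithful, $J$
is nilpotent. This contradiction proves \eqref{claim}, and with it (i).

\smallskip
To prove (ii), let $M$ be finitely generated and $0\neq m\in M$. Choose a
submodule $X$ maximal among those not containing $m$. Every nonzero submodule
of $M/X$ contains the image of $m$, so this image generates a simple essential
submodule. By (i), $MJ^n\subset X$ for some $n$. Hence $m\notin MJ^n$.

Finally, let $R/J$ be artinian and let $L$ be a submodule of a finitely
generated module $M$. Put $\overline M=M/LJ$ and $\overline L=L/LJ$. The
submodules $\overline MJ^n\cap\overline L$ form a descending chain with zero
intersection, by (ii). Since $\overline L$ has finite length, one of them is
zero. This means that $MJ^n\cap L\subset LJ$, and (iii) is proved.\qed

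\section{Proof of Theorem \ref{least}}
\subsection{}
We first recall the result from representation theory that we need. Let $\fs$
be a semisimple Lie algebra over a field $F$ of characteristic zero, and let
$\chi$ be an $F$-algebra homomorphism from the center of $\UU\fs$ to $F$. Put
$\UU_\chi\fs=\UU\fs/(\ker\chi)\,\UU\fs$.

\begin{theorem}[\cite{Jo}, \cite{BG}; see also {\cite[\S2.3]{Gi}}]\label{fl}
For $F=\CC$, the algebra $\UU_\chi\fs$ has finite length as a bimodule over
itself.
\end{theorem}

We will need this over other fields. Say that a ring {\it has DCC} if it
satisfies the descending chain condition on two-sided ideals.

\begin{lemma}\label{fields}
Let $F_0$ be a countable subfield of a field $F$, and let $D$ be an
$F_0$-algebra. If $D\otimes_{F_0}\CC$ has DCC for some imbedding
$F_0\hookrightarrow\CC$, then $D\otimes_{F_0}F$ has DCC.
\end{lemma}

\begin{proof}
Let $I_1\supsetneq I_2\supsetneq\ldots$ be ideals of $D\otimes_{F_0}F$, and
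pick $a_n\in I_n\smallsetminus I_{n+1}$. All the $a_n$ lie in
$D_1=D\otimes_{F_0}F_1$ for a countable intermediate field $F_1$. So the ideals
$I_n\cap D_1$ of $D_1$ descend strictly. Extend the given imbedding to an
imbedding $F_1\hookrightarrow\CC$. Tensoring with $\CC$ over $F_1$, we obtain
an infinite strictly descending chain of ideals in $D\otimes_{F_0}\CC$.
\end{proof}

Any pair $(\fs,\chi)$ is defined over a countable subfield. Hence $\UU_\chi\fs$
has DCC for every field $F$ of characteristic zero.

By a {\it Weyl algebra} over $F$ we mean the algebra with generators $p_i,q_i$,
$1\leq i\leq r$, and relations $[p_i,q_j]=\delta_{ij}$,
$[p_i,p_j]=[q_i,q_j]=0$. The case $r=0$ is allowed. A Weyl algebra $W$ is simple
with center $F$, and all its $F$-linear derivations are inner, see
\cite[\S4.6]{Di}. For any $F$-algebra $D$, the ideals of $W\otimes_FD$ are the
spaces $W\otimes_FI$, where $I$ is an ideal of $D$, see \cite[\S4.5]{Di}.
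Therefore
\begin{equation}\label{dcc}
W\otimes_F\UU_\chi\fs\quad\text{has DCC.}
\end{equation}

\subsection{}
For the rest of this section, $A$ is a prime almost commutative ring of
characteristic zero. Nonzero integers are regular in $A$, being nonzero central
elements of a prime ring.

Call a subring $C\subset A$ {\it stable} if $A_0\subset C$ and
$[A_1,C]\subset C$. The subring $A_0$ is commutative and stable. Using Zorn's
lemma, we fix a {\it maximal} commutative stable subring $C$. It need not be
noetherian, but it supplies AR-ideals, by the usual Rees ring argument, cf.
\cite[\S4.2]{McR}.

\begin{lemma}\label{rees}
Let $\fc$ be a nonzero ideal of $C$ such that $[A_1,\fc]\subset\fc$. Then $\fc$
contains a nonzero finitely generated $A_0$-submodule $V$ such that $VA=AV$ is
an AR-ideal of $A$.
\end{lemma}

\begin{proof}
Choose $m$ such that $V=\fc\cap A_m$ is nonzero. This is a finitely generated
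$A_0$-module, and $[A_1,V]\subset V$. Hence $\fa=VA=AV$ is an ideal, and
$\fa^n=V^nA$.

The Rees ring $\cR=\bigoplus_{n\geq0}\fa^nt^n\subset A[t]$ is generated by
$\cR_1=A_1+Vt$. Filter it by $\cR_0=A_0$ and $\cR_n=(\cR_1)^n$. Since $V$ and
$A_0$ lie in the commutative ring $C$, we have $[\cR_1,\cR_0]\subset\cR_0$ and
$[\cR_1,\cR_1]\subset\cR_1$. So $\gr\cR$ is a finitely generated commutative
$A_0$-algebra, and $\cR$ is noetherian.

Let $L$ be a submodule of a finitely generated $A$-module $M$. Then
$\bigoplus_n(M\fa^n\cap L)t^n$ is a submodule of the finitely generated
$\cR$-module $\bigoplus_nM\fa^nt^n$. Hence it is generated by elements of
$t$-degree less than some $n$. For this $n$ we get $M\fa^n\cap L\subset L\fa$.
\end{proof}

\begin{lemma}\label{ore}
The set $C\smallsetminus\{0\}$ is an Ore set of regular elements of $A$.
\end{lemma}

\begin{proof}
We show first that $C$ is reduced. Let $\delta$ be a derivation of $C$, and let
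$c\in C$ satisfy $c^n=0$. Expanding $\delta^n(c^n)=0$ gives
$n!\,(\delta c)^n\in cC$, so $\delta c$ is nilpotent. Thus the nilradical of
$C$ is preserved by $\ad A_1$. If it were nonzero, we could apply Lemma
\ref{rees} to it. The resulting $V$ is spanned over $A_0$ by finitely many
commuting nilpotent elements. So $VA$ would be a nonzero nilpotent ideal of the
prime ring $A$, which is impossible.

Now let $0\neq c\in C$. We have $(\ad c)^2A_1=0$, hence $\ad c$ is locally
nilpotent on $A$. Left and right multiplication by $c$ commute and differ by
$\ad c$. So, if $(\ad c)^{m+1}a=0$, the binomial formula gives
\begin{equation}\label{binom}
ac^{n+m}\in c^nA\quad\text{and}\quad c^{n+m}a\in Ac^n,\qquad\forall n\geq0 .
\end{equation}
It follows that the left ideal $N=\{a\in A\mid ac^n=0\text{ for some }n\}$ is
two-sided. Being finitely generated on the left, it satisfies $Nc^n=0$ for some
$n$. Since $A$ is prime and $c^n\neq0$, we get $N=0$. The same argument applies
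on the other side, so $c$ is regular. In particular, $C$ is a domain. The Ore
conditions follow from \eqref{binom} with $n=1$.
\end{proof}

Let $\tA$ be the localization of $A$ at $C\smallsetminus\{0\}$. It is a prime
noetherian ring containing $A$ and the field $F=\Frac C$. The maximality of $C$
will be used in the following form:
\begin{equation}\label{max}
\parbox{0.8\textwidth}{\it If $C'\subset\tA$ is a commutative subring such that
$F\subset C'$ and $[A_1,C']\subset C'$, then $C'=F$.}
\end{equation}
Indeed, $C'\cap A$ is a commutative stable subring containing $C$, so it equals
$C$. For any $y\in C'$ there is a nonzero $c\in C$ with $cy\in C'\cap A$. Hence
$y\in F$.

\subsection{}
Put $L=FA_1\subset\tA$. This is a finite-dimensional left $F$-vector space that
contains $F$ and generates the ring $\tA$. The derivations $\ad x$, $x\in A_1$,
preserve $C$, hence $F$. For $f,g\in F$ and $x,y\in A_1$ we have
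\[
[fx,g]=f[x,g],\qquad
[fx,gy]=fg[x,y]+f[x,g]\,y-g[y,f]\,x .
\]
Thus $[L,F]\subset F$ and $[L,L]\subset L$. Set
\[
\fh=\{y\in L\mid [y,F]=0\}.
\]
This is a finite-dimensional Lie algebra over $F$, containing $F$ as a central
ideal. The Jacobi identity gives $[L,\fh]\subset\fh$. Let $B\subset\tA$ be the
subring generated by $\fh$. It is an $F$-algebra, and $[L,B]\subset B$. The
center of $B$ is preserved by $\ad A_1$, so by \eqref{max} it is equal to $F$.

\begin{proposition}\label{B}
The algebra $B$ is a quotient of $W\otimes_F\UU_\chi\fs$, for a Weyl algebra
$W$, a semisimple Lie algebra $\fs$ over $F$ (possibly zero), and a central
character $\chi$. In particular, $B$ has DCC.
\end{proposition}

\begin{proof}
Let $\fn\supset F$ be the largest nilpotent ideal of $\fh$. We use two standard
facts valid in characteristic zero, see \cite[\S\S5--6]{Bo}: the formation of
$\fn$ commutes with extension of the ground field, and $\fh/\fn$ is reductive.

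We first check that $[A_1,\fn]\subset\fn$. Let $x\in A_1$ and $\delta=\ad x$.
The map $\delta$ need not be $F$-linear. However, $\exp(t\delta)$ is an
automorphism of the field $F((t))$, and also an automorphism of the Lie ring
$\fh((t))=\fh\otimes_FF((t))$, the latter being semilinear with respect to the
former. Hence it preserves the largest nilpotent ideal, which is $\fn((t))$.
Taking the coefficient of $t$, we get $\delta\fn\subset\fn$.

It follows that the center of $\fn$ and the terms $\fn^1=\fn$,
$\fn^{i+1}=[\fn,\fn^i]$ of its lower central series are preserved by $\ad A_1$.
By \eqref{max}, an abelian Lie subalgebra of $\fh$ preserved by $\ad A_1$ lies
in $F$. So the center of $\fn$ is $F$. Let $d$ be the largest integer with
$\fn^d\neq0$. If $d\geq3$, then
$[\fn^{d-1},\fn^{d-1}]\subset\fn^{2d-2}=0$. This gives $\fn^{d-1}\subset F$,
hence $\fn^d=0$, a contradiction. Thus $d\leq2$, so $[\fn,\fn]\subset F$, and
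the bracket induces a nondegenerate alternating form on $\fn/F$. Since Weyl
algebras are simple, $\fn$ generates a Weyl algebra $W_1\subset B$.

The space $\fh+W_1$ is a Lie algebra over $F$ in which $W_1$ is an ideal. Let
$\fh'$ be the centralizer of $W_1$ in $\fh+W_1$. For $y\in\fh$, the derivation
$\ad y$ of $W_1$ is inner. Therefore
\[
\fh'+W_1=\fh+W_1,\qquad \fh'\cap W_1=F .
\]
So $\fh'/F\simeq\fh/(\fh\cap W_1)$ is a quotient of $\fh/\fn$, hence is
finite-dimensional and reductive. Choose a Levi decomposition
$\fh'=\fs\oplus\fr$, where $\fr\supset F$ is the solvable radical. Since
$\fr/F$ is central in $\fh'/F$, we have $[\fh',\fr]\subset F$. Since
$\fs=[\fs,\fs]$, it follows that $[\fs,\fr]\subset[\fs,F]=0$.

The algebra $B$ is generated by $W_1$, $\fr$ and $\fs$. Hence the center of
$\fr$ is central in $B$, and so equals $F$. As above, $\fr$ generates a Weyl
algebra $W_2$. The subalgebras $W_1$, $W_2$ and the image of $\UU\fs$ commute
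pairwise and generate $B$. In particular, the center of $\UU\fs$ is mapped into
the center $F$ of $B$, and this defines $\chi$. So $B$ is a quotient of
$W\otimes_F\UU_\chi\fs$, where $W=W_1\otimes_FW_2$. The last assertion follows
from \eqref{dcc}.
\end{proof}

\begin{lemma}\label{meets}
Any nonzero ideal of $\tA$ has nonzero intersection with $B$.
\end{lemma}

\begin{proof}
The $F$-linear functions $x\mapsto[x,f]$, for $f\in F$, have no common nonzero
kernel on $L/\fh$, so they span the dual space. Hence there are
$f_1,\ldots,f_r\in F$ and $x_1,\ldots,x_r\in L$ such that
\[
L=\fh\oplus Fx_1\oplus\ldots\oplus Fx_r,\qquad [x_i,f_j]=\delta_{ij}.
\]
Let $T_m$ be the left $B$-span of all products of at most $m$ of the elements
$x_i$. Since $[x_i,B]\subset B$, we have $T_mT_n\subset T_{m+n}$. Since
$L\subset T_1$, the union of the $T_m$ is $\tA$. Further,
$[x_i,x_j]\in L\subset T_1$, so the factors in a product of length $m$ may be
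reordered modulo $T_{m-1}$. Thus $\tA$ is spanned, as a left $B$-module, by the
monomials $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$.

Let $u=\sum_\beta b_\beta x^\beta$ be a nonzero element of the ideal. Choose
$\alpha$ of maximal total degree with $b_\alpha\neq0$. The inner derivations
$D_j=[-,f_j]$ kill $B$ and satisfy $D_jx_i=\delta_{ij}$. Therefore the ideal
contains the nonzero element
\[
D_1^{\alpha_1}\cdots D_r^{\alpha_r}u=\alpha_1!\cdots\alpha_r!\;b_\alpha\in B.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{least}}\label{end}
By Proposition \ref{B}, we can choose a nonzero ideal $I_0\subset\tA$ for which
$I_0\cap B$ is minimal. By Lemma \ref{meets}, $I_0\cap B\neq0$. If $I_1$ is any
nonzero ideal of $\tA$, then $I_1\cap I_0\neq0$, since $\tA$ is prime. By
minimality, $I_1\supset I_0\cap B$. Thus the intersection $\widetilde K$ of all
nonzero ideals of $\tA$ is nonzero. Put $K=\widetilde K\cap A$, a nonzero ideal
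of $A$.

Let $I$ be a nonzero ideal of $A$. In an Ore localization of a noetherian ring,
the left (or right) ideal generated by a two-sided ideal is two-sided, see
\cite[2.1.16]{McR}. So $\tA I$ is a nonzero ideal of $\tA$, and it contains
$K$. Since $K$ is finitely generated as a right ideal, there is a nonzero
$c\in C$ with $cK\subset I$. Hence
\[
\fc=\{c\in C\mid cK\subset I\}
\]
is nonzero. It is the intersection of $C$ with a two-sided ideal of $A$, so it
is an ideal of $C$ and $[A_1,\fc]\subset\fc$. Lemma \ref{rees} gives a nonzero
AR-ideal $\fa=AV$ with $V\subset\fc$. Then $\fa K\subset I$. Thus $K$ is almost
least.\qed

\section{Proof of Theorem \ref{main}}
\subsection{}
The two preceding sections are linked by a second application of Lemma
\ref{det}.

\begin{proposition}\label{link}
Let $A$ be a noetherian ring such that every prime quotient of $A$ has an
almost least ideal. Then statements \textup{(i)--(iii)} of Theorem \ref{main}
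hold for every Ore localization $R=AS^{-1}$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Theorem \ref{criterion}. Recall that $IR$ is an
ideal of $R$ for every ideal $I\subset A$. Hence $(I_1R)(I_2R)=I_1I_2R$ for any
ideals $I_1,I_2\subset A$. It follows that, for a prime ideal $P\subset R$, the
image of $A$ in $R/P$ is a prime ring. The ring $R/P$ is its localization at
the image of $S$. We may therefore assume that $A\subset R$ are prime rings and
that $J=J(R)\neq0$. We have to find a nonzero AR-ideal of $R$ inside $J$.

Let $K$ be an almost least ideal of $A$, and put $K'=KR$. The ideal $K'J$ of
$R$ is nonzero, hence so is $K'J\cap A$. Choose a nonzero AR-ideal
$\fa\subset A$ with $\fa K\subset K'J$. Then
\[
(\fa R)\cdot K'=\fa KR\ \subset\ K'\cdot J .
\]
As $R$ is prime, the bimodule $K'$ is faithful on the left. Lemma \ref{det}
gives $\fa R\subset J$.

It remains to see that $\fa R$ is an AR-ideal. Let $L$ be a submodule of a
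finitely generated $R$-module $M$. Choose a finitely generated $A$-submodule
$M_0$ with $M=M_0R$, and choose $n$ such that
$M_0\fa^n\cap L\subset(M_0\cap L)\fa$. We have $M(\fa R)^n=M_0\fa^nR$. So any
element of $M(\fa R)^n\cap L$ has the form $ms^{-1}$, where $m\in M_0\fa^n$ and
$s\in S$. Then $m\in M_0\fa^n\cap L\subset L\fa$, hence $ms^{-1}\in L\fa R$.
\end{proof}

\subsection{}\label{charp}
Let $A$ be as in Theorem \ref{main}. By Proposition \ref{link}, it suffices to
show that every prime quotient $A'$ of $A$ has an almost least ideal. In both
cases (a) and (b), the ring $A'$ is almost commutative. If it has
characteristic zero, which is automatic in case (a), we apply Theorem
\ref{least}.

Suppose that we are in case (b) and that $A'$ has characteristic $p>0$. Let
$\fg'$ be the image of $\fg$ in $A'$, and let $x_1,\ldots,x_m$ generate $\fg'$
over $k$. The $k$-module $\End_k\fg'$ is noetherian. Hence, for each $i$, there
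is a monic polynomial $\varphi_i(X)=\sum_ja_{ij}X^{p^j}$ over $k$ such that
$\varphi_i(\ad x_i)$ vanishes on $\fg'$. Since $\ad(x^p)=(\ad x)^p$ in $A'$,
the element $\varphi_i(x_i)$ is central. The ordered monomials in the $x_i$
span $A'$ over $k$, so $A'$ is a finite module over its center $Z$.

The ring $A'\otimes_Z\Frac Z$ is then prime and finite-dimensional over a
field, hence simple. So every nonzero ideal of $A'$ contains a nonzero element
$z\in Z$. The Rees ring of $zA'$ is a quotient of $A'[t]$, hence noetherian. As
in Lemma \ref{rees}, $zA'$ is an AR-ideal. Thus $A'$ itself is an almost least
ideal, and the theorem is proved.\qed

\section{Applications}
\subsection{}
Theorem \ref{main} has a consequence that can be stated without passing to a
ring of fractions. It identifies the ideals of an enveloping algebra for which
Krull's intersection theorem holds in its original form.

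\begin{corollary}\label{krull}
Let $A$ be as in Theorem \ref{main}. The following conditions on an ideal
$I\subsetneq A$ are equivalent:

\vi The set $1+I$ is an Ore set.

\vii For every finitely generated right $A$-module $M$, one has
\[
\bigcap\nolimits_nMI^n=\{m\in M\mid m(1+a)=0\text{ for some }a\in I\},
\]
and similarly for left modules.
\end{corollary}

\begin{proof}
Put $S=1+I$. Assume (i), and let $R=AS^{-1}$. For $a\in I$ and $s\in S$, the
element $1-as^{-1}=(s-a)s^{-1}$ is a unit of $R$. Hence $IR\subset J(R)$. By
Theorem \ref{main}(ii), the image of $\bigcap_nMI^n$ in $M\otimes_AR$ is zero.
So every element of this intersection is killed by an element of $S$.
Conversely, $m(1+a)=0$ implies $m=m(-a)^n$ for all $n$. Left modules are
treated in the same way.

Assume (ii), and let $s\in S$. The module $M=A/sA$ satisfies $M=MI$. So each of
its elements is killed by an element of $S$. This is the right Ore condition,
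and the left one follows by symmetry.
\end{proof}

A semiprime ideal $N\subset A$ is called {\it localizable} if the elements that
are regular modulo $N$ form an Ore set. The localization $A_N$ then has radical
$NA_N$, and $A_N/NA_N$ is artinian. The ideal $N$ is called {\it classically}
localizable if, in addition, $NA_N$ has the Artin--Rees property on both sides,
cf. \cite{Mu}, \cite{Jt3}. Theorem \ref{main}(iii) shows that, for our rings,
the additional condition is superfluous.

\begin{corollary}
Let $A$ be as in Theorem \ref{main}. Then every localizable semiprime ideal of
$A$ is classically localizable.\qed
\end{corollary}

\subsection{Families of algebras of finite length}
The argument applies to other algebras for which an analogue of Theorem
\ref{fl} is known.

\begin{proposition}\label{family}
Let $A$ be a noetherian ring and $Z$ a central subring. Assume that, for each
prime ideal $\fp\subset Z$, the fiber $A\otimes_Z\Frac(Z/\fp)$ either has DCC
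or is a finite module over its center. Then statements \textup{(i)--(iii)} of
Theorem \ref{main} hold for every Ore localization of every quotient of $A$.
\end{proposition}

\begin{proof}
Let $A'$ be a prime quotient of $A$, and let $\fp$ be the kernel of $Z\to A'$.
The central localization $A''=A'\otimes_Z\Frac(Z/\fp)$ contains $A'$ and is a
prime quotient of the fiber at $\fp$.

If the fiber has DCC, then the prime ring $A''$ has a least nonzero ideal. Let
$K$ be its intersection with $A'$. As in \S\ref{end}, every nonzero ideal of
$A'$ contains $zK$ for some nonzero $z\in Z/\fp$. So $K$ is almost least.

If the fiber is finite over its center, then so is $A''$. As in \S\ref{charp},
every nonzero ideal of $A''$ contains a nonzero central element. Clearing
denominators, we see that the same is true in $A'$. So $A'$ is an almost least
ideal of itself. It remains to apply Proposition \ref{link}.
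\end{proof}

\subsection{Rational Cherednik algebras}
Let $\Gamma$ be a finite Coxeter group with complexified reflection
representation $V$. For a reflection $s\in\Gamma$, let $\alpha_s\in V^*$ and
$\alpha_s^\vee\in V$ be the root and the coroot. Let $Z=\CC[t,c]$ be the
polynomial ring in a variable $t$ and in variables $c_s$, one for each conjugacy
class of reflections. The {\it generic rational Cherednik algebra} $\sH$ of
\cite{EG} is the quotient of $Z\otimes\bigl(T(V\oplus V^*)\rtimes\Gamma\bigr)$
by the relations
\[
[x,x']=[y,y']=0,\qquad
[y,x]=t\langle y,x\rangle+\sum\nolimits_sc_s\langle y,\alpha_s\rangle
\langle\alpha_s^\vee,x\rangle\,s,
\]
for $x,x'\in V^*$ and $y,y'\in V$. By the Poincar\'e--Birkhoff--Witt theorem of
\cite{EG}, it is noetherian and free over $Z$. We need two facts about its
specializations at complex values of the parameters.

\smallskip
(1) For $t=1$ and any $c$, the algebra has finite length as a bimodule over
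itself. This is part of Ginzburg's generalized Duflo theorem, see
\cite[\S2.3 and \S6.3]{Gi}.

(2) For $t=0$ and any $c$, the subalgebras $\CC[V]^\Gamma$ and
$\CC[V^*]^\Gamma$ are central, see \cite[Proposition 4.15]{EG}.

\begin{corollary}
Jacobson's conjecture, and statements \textup{(i)--(iii)} of Theorem
\ref{main}, hold for every Ore localization of every quotient of $\sH$.
\end{corollary}

\begin{proof}
Let $F=\Frac(Z/\fp)$ be a residue field of $Z$. Suppose $t\in\fp$. By (2) and
freeness over $Z$, the two rings of invariants are central in $\sH/t\sH$. So
$\sH\otimes_ZF$ is a finite module over its center.

Suppose $t\notin\fp$. Rescaling $V$, we identify $\sH\otimes_ZF$ with the
Cherednik algebra over $F$ with parameters $(1,c/t)$. The representation $V$ is
defined over $\overline{\QQ}$. So this algebra is defined over the countable
field $F_0\subset F$ generated by $\overline{\QQ}$ and the elements $c_s/t$.
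Choose an imbedding $F_0\hookrightarrow\CC$ which is the identity on
$\overline{\QQ}$. By (1) and Lemma \ref{fields}, the algebra $\sH\otimes_ZF$
has DCC. Now Proposition \ref{family} applies.
\end{proof}

\end{document}
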